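# On Linear-Time Stabilization in Rings of Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herman's algorithm restores a unique token in a ring of $N$ identical processors with one bit each. It requires $N$ to be odd, and its worst-case expected stabilization time is $\Theta(N^2)$. We ask how fast a ring of finite automata can stabilize, and show that the answer is $\Theta(N)$.

We give a randomized protocol with a fixed finite set of states that works on rings of every size, has no information about $N$, and stabilizes from every configuration in expected time $O(N)$, with an exponential tail. This holds in Herman's synchronous unidirectional model. It also holds for asynchronous interactions between neighbors, under every fair schedule that is independent of the coin tosses. In particular, we obtain a population protocol with coin tosses for self-stabilizing leader election on directed rings with $O(1)$ states and $O(N^2)$ expected interactions. Both bounds are optimal. Previous population protocols for general rings needed an oracle, super-exponential time, or an estimate of $N$ together with a growing number of states.

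## 1 Introduction

A self-stabilizing system returns to correct behavior by itself, whatever a transient fault has done to its memory. The standard example, going back to Dijkstra [8], is a ring of processors in which exactly one should be privileged. The privilege is called a *token* if it travels and a *leader* if it stays in place.

Herman [13] gave a randomized solution for synchronous rings of odd size. Tokens perform random walks and annihilate in pairs, and a parity argument guarantees that one survives. Kiefer, Murawski, Ouaknine, Worrell and Zhang [15] bounded the expected stabilization time by $0.64N^2$ and introduced an asynchronous variant with exponential clocks. They also proved that recovery takes only $O(N)$ expected time if the number of corrupted bits is bounded. The sharp worst-case bound is now known to be $4N^2/27$ [5,7]. So no better analysis of this algorithm can remove the quadratic cost.

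We show that the cost is not inherent in the model. A constant number of bits per processor suffices for recovery in time $O(N)$ from *any* number of errors, on rings of *any* size. Theorem 1 proves this for leader election under arbitrary schedules of pairwise interactions. Theorem 2 transfers it to token circulation in Herman's model, and Theorem 3 to exponential clocks.

The main difficulty is to notice that no leader exists. Parity is no longer available. Timeouts do not help either, because a false alarm would destroy a legitimate configuration. In our protocol a leader writes along the ring the record of a Tower of Hanoi game whose disks carry the digits of a counter. No periodic record is consistent, and every record of period $N$ has an inconsistency between two positions much closer than $N$. A recursive verifier finds it in $O(\sqrt N)$ rounds, even when started in an arbitrary state.

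Proofs not given in the main text are in the appendix.

**Related Work.** Itkis and Levin [14] achieved self-stabilization in constant space and polynomial time on general asynchronous networks. Awerbuch and Ostrovsky [2] use $O(\log^*N)$ bits and $O(N\log^2N)$ rounds. For general synchronous networks, see also Blin, Gay and Ziccardi [3]. On synchronous unidirectional rings, the time bound of Mayer, Ostrovsky and Yung [16] contains a term $N^2$. Duchon, Hanusse and Tixeuil [9] obtain constant memory and linear time when $N$ is known.

For population protocols on rings the situation is as follows (cf. [19, Table 1]).

| | Assumption | States | Expected interactions |
|---|---|---|---|
| Angluin et al. [1] | a given $k$ does not divide $N$ | $O(1)$ | $\Theta(N^3)$ |
| Fischer, Jiang [10] | leader-detecting oracle | $O(1)$ | $\Theta(N^3)$ |
| Chen, Chen [6] | none | $O(1)$ | super-exponential |
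| Yokota et al. [18] | $N$ known up to a constant factor | $O(N)$ | $\Theta(N^2)$ |
| Yokota et al. [19] | $N$ known up to a constant factor | $\mathrm{polylog}\,N$ | $O(N^2\log N)$ |
| Theorem 3 | transitions may toss a fair coin | $O(1)$ | $\Theta(N^2)$ |

Several of our ingredients have predecessors. Aperiodic sequences serve as certificates in [6,14], and embedded counters in [19]. In [14], too, short windows are made to reveal long-range inconsistencies. Hierarchies that enforce themselves go back to Robinson [17] and Gács [11], and our use of the Tower of Hanoi was inspired by machines without periodic configurations [4]. Our elimination of surplus leaders adapts the bullets and shields of [10,18]. To our knowledge, the certificate, its verifier and the resulting time bounds are new.

## 2 Preliminaries

There are $N\ge3$ processors, numbered clockwise modulo $N$. The numbers are used only in the analysis, and "right" means clockwise. A protocol has a finite set of states. Neither this set nor the transition rule depends on $N$.

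In the *synchronous variant*, all processors update simultaneously. The new state of a processor depends on its own state, the state of its left neighbor, and a fair coin. Certain states indicate a token. A configuration is *legitimate* if, in every continuation, there is exactly one token and it circulates clockwise from neighbor to neighbor.

In the *interaction model* we call the processors *cells*. When the link $(x-1,x)$ *fires*, the states of its two cells are replaced by a function of these states and a fair coin. Certain states indicate a leader. A configuration is *legitimate* if it has exactly one leader and no sequence of firings and coin tosses changes the set of leaders.

A *schedule* is a sequence of links in which every link occurs infinitely often. It is fixed independently of the coins. We cut it greedily into *rounds*, which are minimal blocks containing every link. In the *asynchronous variant*, the links fire at the points of independent Poisson processes of rate $\lambda$. The order of the firings is then that of the uniform random scheduler for population protocols.

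We write $\mathbf T$ for the time until the configuration is legitimate. All implied constants are independent of $N$, the schedule and the initial configuration.

## 3 Bounds on $\mathbf T$ for Arbitrary Configurations

Our main result is the following.

**Theorem 1.** *There are a protocol in the interaction model and a constant $C$ such that, for every $N$, every initial configuration and every schedule, the number $\mathbf T$ of rounds satisfies*
$$\mathbb E\,e^{\mathbf T/(CN)}\le2 .$$
*In particular, $\mathbb E\mathbf T\le CN$ and $\mathcal P(\mathbf T>t)\le2e^{-t/(CN)}$.*

The proof occupies Sections 4–6. We first state two consequences.

**Theorem 2.** *There is a synchronous protocol whose number $\mathbf T$ of steps satisfies the same bounds, with another constant $C$, for every $N$ and every initial configuration. After stabilization, the token is passed in every second step.*

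*Proof.* Let $\delta$ be the randomized rule of Theorem 1. Processor $i$ stores two cell states $(a_i,b_i)$ and executes
$$(a_i,b_i):=\delta(b_{i-1},a_i).$$
This simulates a ring of $2N$ cells, of which processor $i$ holds cells $2i-t$ and $2i-t+1$ after $t$ steps. Even and odd links fire alternately, so two steps form a round. Let a processor have a token if it holds a leader. Once cell $\xi$ is the permanent unique leader, the token is at processor $\lfloor(\xi+t)/2\rfloor$. ∎

With exponential clocks a round takes time $\Theta(\lambda^{-1}\log N)$. The logarithm can be avoided by reordering firings that commute.

**Theorem 3.** *In the asynchronous variant, the protocol of Theorem 1 satisfies $\mathbb E\mathbf T=O(N/\lambda)$ for every initial configuration. The expected number of interactions until stabilization is $O(N^2)$.*

These orders are optimal, by a standard locality argument. Repeat a legitimate configuration of size $N$ twice around a ring of size $2N$. While each copy of the leader has been influenced by fewer than $N$ consecutive cells, its history is also possible on the small ring, so both copies remain leaders. This lasts $\Omega(N)$ rounds if even and odd links alternate. With exponential clocks it lasts time $\Omega(N/\lambda)$ with probability tending to $1$. In the synchronous variant, the same argument applies to the processors that each copy of the token can reach in $N/4$ steps.

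## 4 A Certificate for the Presence of a Leader

Fix an integer $B\ge2$, to be chosen in Proposition 5. Let $v(x)$ be the exponent of $2$ in $x$.

Take three pegs, indexed modulo $3$. Disks $0,1,2,\dots$ of increasing size start on peg $0$, and each of the other pegs holds an immobile dummy disk. In step $x\ge1$, disk $j=v(x)$ moves from peg $x-2^j$ to peg $x+2^j$. Between its moves, disk $j$ therefore rests on the peg given by the multiple of $2^{j+1}$ nearest to the current time. At step $x$ all smaller disks lie on peg $x$, so the move is allowed. This is the usual solution of the Tower of Hanoi [12].

Each disk has a *state*, consisting of

- a parity bit,
- a digit $d\in\{0,\dots,B+1\}$, and
- an inbox $\iota\in\{\bot,0,1\}$.

In the *default* state, in which all disks start, all three are $0$. A move changes the state of the moving disk as follows.

1. If $x$ is odd, set $\iota:=1$.
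2. If $\iota=\bot$ or $d+\iota>B+1$, the move is *illegal*. Otherwise set $d:=d+\iota$ and $\iota:=\bot$, and flip the parity bit.
3. If the parity bit is now $0$, the move is a *delivery*. Overwrite the inbox of the disk on which it lands with $\lfloor d/B\rfloor$, and set $d:=d\bmod B$.

Disk $j$ delivers at the steps $x\equiv3\cdot2^j\pmod{2^{j+2}}$, when it lands on disk $j+1$. This happens once between any two consecutive moves of disk $j+1$. Hence no move of the game is illegal.

**Labels.** A *label* is a triple $\ell=(\rho,\varepsilon,\mathrm{top})$, where $\rho\in\mathbb Z_6$, $\varepsilon=\pm1$, and $\mathrm{top}$ assigns a disk state to each peg. Its *source* is peg $\rho-\varepsilon$, its *target* is peg $\rho+\varepsilon$, and peg $\rho$ is *unused*.

The *true label* of $x\ge1$ consists of $x\bmod6$, the sign $(-1)^{v(x)}$, and the states of the top disks after step $x$. The true label of $0$ has $\rho=0$, $\varepsilon=1$ and three default states.

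In an arbitrary sequence of labels, the *local test* at $x$ requires the following:

- $\rho_x=\rho_{x-1}+1$, and $\varepsilon_x=1$ if $\rho_x$ is odd.
- Moving a disk in state $\mathrm{top}_{x-1}(\text{source})$ is legal and produces the state $\mathrm{top}_x(\text{target})$.
- $\mathrm{top}_{x-1}$ and $\mathrm{top}_x$ agree on the unused peg.

Here the pegs and the parity of the step are read from $\ell_x$. The state *covered* at $x$ is $\mathrm{top}_{x-1}(\text{target})$, modified by the delivery if there is one. The state *uncovered* at $x$ is $\mathrm{top}_x(\text{source})$.

For each peg, read a step with that target as an opening bracket and a step with that source as a closing bracket. A matching pair $(a,b)$ is an *arc*, of length $b-a$. Nesting always refers to arcs of the same peg. An arc *passes* if the state covered at $a$ equals the state uncovered at $b$.

For the true labels, all local tests hold and all arcs pass. If we assign level $i$ to the arcs of disk $i$, they also have the following property.

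> **(N)** An arc of level $i$ has length $2^{i+1}$. All arcs nested in it have lower levels, and at most $2^{i-i'}$ of them have level $i'$.

**Proposition 4.** *Let $(\ell_x)_{x\in\mathbb Z}$ have period $N$ and satisfy all local tests. Then levels can be assigned to some of its arcs so that (N) holds and some arc of level at most $\log_BN$ fails.*

**The Verifier.** Each cell $x$ stores a label $\ell_x$. The two ends of an arc must compare their states, but a cell may lie under unboundedly many arcs. We therefore let each arc carry, bit by bit, the traffic of the arc immediately enclosing it.

A *word* is a pair $(i,\beta)$ with $0\le i<2k$ and $\beta\in\{0,1\}$. For each peg, a cell has a *register* holding $\mathsf{Call}(w)$, $\mathsf{Wait}$ or $\mathsf{Ret}(w)$, where $w$ is a word. The *hop rule* on an ordered pair of registers is
$$(\mathsf{Call}(w),\mathsf{Ret}(w'))\to(\mathsf{Wait},\mathsf{Call}(w)),\qquad
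(\mathsf{Wait},\mathsf{Ret}(w'))\to(\mathsf{Ret}(w'),\mathsf{Ret}(w')).$$

A *query* is a register value together with a disk state. An *answer* is a register value or "no change". Choose $k=O(\log B)$ with $2^k\ge6(B+2)(8k+1)$. Then queries and answers can be encoded in $k$ bits, with $0^k$ encoding "no change".

A *verifier step* on $(x-1,x)$ reports an error if the local test fails. Otherwise it acts on the registers of the three pegs as follows.

- *Unused peg.* Apply the hop rule to the registers of $x-1$ and $x$, if possible.
- *Target peg.* Cell $x$ has a *sender*, with an index $i$ and two $k$-bit buffers. It acts only if the register of $x$ holds some $\mathsf{Ret}(\cdot,\beta)$.
  - If $i\ge k$, it stores $\beta$ as bit $i-k$ of the answer.
  - If $i=2k-1$, it writes the answer into the register of $x-1$, unless the answer is "no change". It then forms a new query from that register and the state covered at $x$.
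  - Finally it increments $i$ modulo $2k$ and sets the register of $x$ to $\mathsf{Call}(i,\beta')$. Here $\beta'$ is bit $i$ of the query if $i<k$, and $0$ otherwise.
- *Source peg.* Cell $x$ has a *receiver*, with two $k$-bit buffers. If the register of $x-1$ holds $\mathsf{Wait}$, the receiver sets it to $\mathsf{Ret}(0,0)$. If it holds $\mathsf{Call}(i,\beta)$, the receiver does the following.
  - If $i<k$, it stores $\beta$ as bit $i$ of the query.
  - If $i=k-1$, it reports an error unless the query consists of a register value $r$ and the state uncovered at $x$. If the hop rule applies to $r$ and the register of $x$, it updates that register and takes the new left value as its answer. Otherwise the answer is "no change".
  - Finally it replaces the call by $\mathsf{Ret}(i,\beta')$. Here $\beta'$ is bit $i-k$ of the answer if $i\ge k$, and $0$ otherwise.

In the *initial* verifier state all registers hold $\mathsf{Ret}(0,0)$, all buffers are zero, and the sender has $i=2k-1$.

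**Proposition 5.** *For a sufficiently large constant $B$ the following hold.*

*(a) On cells $0,1,2,\dots$ with the true labels and initial verifier states, no sequence of verifier steps reports an error.*

*(b) On a ring of $N$ cells with arbitrary fixed labels and arbitrary verifier states, if every firing performs a verifier step, then an error is reported within $O(\sqrt N)$ rounds.*

**Writing the Labels.** The true labels can be produced by a pipeline in which cell $j$ plays disk $j$. Cell $0$ issues *forms* $x=1,2,\dots$. A form carries $x\bmod6$ and has blank fields for $\varepsilon$, the three top states and a carry. Form $x$ visits cells $0,\dots,x-1$ without overtaking other forms, and then becomes the label of cell $x$.

Cell $j$ stores the peg and state of its disk and one toggle bit. It knows $j\bmod2$ from its own label. It processes a form as follows.

1. If the carry field is filled, it moves the carry to its inbox.
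2. On the first, third, fifth, … form that arrives with $\varepsilon$ blank, it sets $\varepsilon:=(-1)^j$ and moves its disk. If the move is a delivery, it puts the delivered value in the carry field.
3. If the top field of its current peg is blank, it enters the state of its disk.

When a form becomes a label, blank top fields receive the default state, and a blank $\varepsilon$ becomes $1$.

The forms that reach cell $j$ with $\varepsilon$ blank are the multiples of $2^j$, so the cell moves its disk exactly when $v(x)=j$. Disks $j\ge x$ and the dummy disks are still in the default state after step $x$. Hence form $x$ yields the true label of $x$.

## 5 The Protocol

A cell stores a label, a verifier state, the data of one disk, and a *slot* for one form. It also stores

- a leader bit,
- a strength $p\in\{0,1,2\}$, and
- a flag $f\in\{0,1,2\}$ with $f\le p$.

The cell is *idle* if $p=0$ and *busy* otherwise. It is a *front* if $f>0$, and an *armed* front if $f=2$. The slot of a leader is never empty: when a form leaves, the leader issues and processes the next one.

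To *launch*, a cell becomes a leader, draws $p\in\{1,2\}$ with the coin, and sets $f:=p$. It takes the true label of $0$, resets its verifier and disk data, and issues form $1$. A launch by a non-leader is called an *alarm*.

Suppose that the link between a cell $L$ and its right neighbor $R$ fires. If $R$ is a leader:

1. If $L.f=2$ and $R.p=0$, then $R$ *resigns* (it clears its leader bit), and $L.f:=1$.
2. If $L.f=2$ and $R.p=1$, nothing happens.
3. Otherwise $L.p:=0$ and $L.f:=0$. If $R$ is idle, it launches.

If $R$ is not a leader:

4. If $R$ is busy, and $L.f>0$ or $L.p\ne R.p$, then $R$ launches.
5. If $R$ is busy, $L.f=0$ and $L.p=R.p$, a verifier step is performed. If $L$ has a form and the slot of $R$ is empty, the form moves to $R$ and is processed there.
6. If $R$ is idle and $L.f>0$, nothing happens unless $L$ has a form. In that case $L$ *captures* $R$. The form becomes the label of $R$, the verifier and disk data of $R$ are reset, and its slot is emptied. Then $(R.p,R.f):=(L.p,L.f)$ and $L.f:=0$.
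7. If $R$ is idle and $L.f=0$, then $L.p:=0$ and a verifier step is performed.

If a verifier step reports an error, $R$ launches at the end of the interaction.

Informally, a leader repeatedly sends out a front that rewrites the labels up to the next leader. Idleness then travels back as an acknowledgment. An armed front waits at a leader of strength $1$ and removes it once it is idle.

We think of a front as moving with each capture. A launch creates a new front, which replaces any front at that cell. A cell is *renewed* when it launches or is captured.

**Lemma 6.** *A period without any leader lasts $O(\sqrt N)$ rounds.*

The following bookkeeping is used only in the analysis. Initially all cells are *dirty*. A cell that launches becomes *clean* and starts a new *generation*, in which it has coordinate $0$. A cell captured by a clean cell becomes clean and joins that cell's generation with the next coordinate. A cell captured by a dirty cell becomes dirty.

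Call a link *broken* if rule 4 applies to it, and *tight* if rule 5 does. A *wave* is a maximal interval of busy cells joined by tight links. Only its last cell can be a front. A wave is *rooted* if its first cell is a leader, which is then its *root*.

**Lemma 7.** *A clean cell never raises an alarm. Every clean front belongs to a rooted wave of clean cells.*

**Lemma 8.** *The following hold in every execution.*

*(a) Consider a rooted wave with a front, and let $d\ge1$. Within $O(d)$ rounds, a cell of the wave raises an alarm, or the right neighbor of the front is a leader, or the front is at distance at least $d$ from the root.*

*(b) The root of a wave of length $d$ without a front becomes idle within $O(d)$ rounds.*

*(c) Every front disappears within $O(N)$ rounds, and every leader is renewed within $O(N)$ rounds.*

## 6 Stabilization

We first show that the corrupted data disappear in linear time, whatever the coins do.

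**Proposition 9.** *After $O(N)$ rounds all cells are clean, and they remain so. From then on no new leader appears, and at least one leader always exists.*

*Proof.* By Lemma 8(c), the fronts of the initial configuration disappear within $O(N)$ rounds. Afterwards all fronts are clean, so a renewed cell is clean forever. By Lemma 6 there is a moment $s$, at most $O(\sqrt N)$ rounds later, at which a leader exists. We show that every cell is renewed within $O(N)$ rounds of $s$.

For the cells that are leaders at time $s$, this is Lemma 8(c). Consider another cell. Number the cells so that it is cell $c$, and so that at time $s$ cell $0$ is a leader and cells $1,\dots,c$ are not.

Cell $0$ is renewed, and thus becomes a front, within $O(N)$ rounds. From then on, until $c$ is renewed, let $x$ be the largest cell in $[0,c)$ that has been a front since $s$. Cell $x+1$ has not been a leader since $s$ and has not been captured, so $x$ is still a front. The value of $x$ increases when this front advances, or when an alarm occurs further to the right.

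Let $q_1<\dots<q_r$ be the positions of the latter alarms, and put $q_{r+1}=c$. By Lemmas 7 and 8(a), we follow the first front for $O(N)$ rounds, and the front launched at $q_i$ for $O(q_{i+1}-q_i)$ rounds. The total is $O(N)$.

Once all cells are clean, there are no alarms by Lemma 7. If there were no leader at some later moment, there would never be one again, contradicting Lemma 6. ∎

A configuration with only clean cells and one leader is legitimate. Indeed, a leader resigns only when it is idle, whereas the armed front that removes it has a busy root.

**Lemma 10.** *There is a constant $C_1$ with the following property. If all cells are clean and there are $m\ge2$ leaders, then with probability at least $1/64$, at least $m/64$ of them resign within $C_1N/m$ rounds.*

*Proof.* Let $A_1,A_2,A_3,A_4$ be consecutive leaders, repeating cyclically if $m<4$. Let $g$ be the sum of the three gaps between them. We claim that, with probability at least $1/4$, one of them resigns within $O(g)$ rounds.

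Say that a leader is *hit* when rule 1 or 2 is applied to it. Suppose that one of $A_1,A_2,A_3$ is hit before any of the four has resigned. Under rule 1 it resigns at once. Under rule 2 the armed front waits for it. Its own wave has no armed front, so it becomes idle within $O(g)$ rounds by Lemma 8(a),(b), and then it resigns. It therefore suffices to obtain a hit.

As long as none of $A_1,A_2,A_3$ is hit, the links entering them always apply rule 3. Consider the cells from $A_1$ up to but excluding $A_3$, and record only which are busy, which are fronts and which have a form. By inspection of rules 3 and 5–7, this record evolves independently of the coins.

Take a window of $C_2g$ rounds, with $C_2$ a large constant. If every outcome of the coins produces a hit in the window, we are done. Otherwise fix an outcome without a hit. By Lemma 8(a),(b), the following occur in this order within the window:

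- $A_2$ launches;
- $A_1$ launches, at a firing $a$;
- the resulting front meets $A_2$, at a firing $e$.

Let $b$ be the last launch of $A_2$ before $e$. The positions of $a,b,e$ in the schedule are the same for all outcomes without a hit. With probability $1/4$, the coin at $a$ gives strength $2$ and the coin at $b$ gives strength $1$. In that case $A_2$ is hit at $e$, unless a hit occurred earlier. This proves the claim.

The values of $g$ for the $m$ choices of $A_1$ sum to $3N$, so at least half of them are at most $6N/m$. Each resignation counts for at most four choices. Thus the expected number of resignations within $C_1N/m$ rounds is at least $m/32$. Since this number is at most $m$, the lemma follows. ∎

*Proof of Theorem 1.* After the $O(N)$ rounds of Proposition 9, divide the execution into windows. A window that starts with $m\ge2$ leaders lasts $\lceil C_1N/m\rceil$ rounds.

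Let $\theta=64/63$, and let $G_i$ count the windows that start with $\theta^i\le m<\theta^{i+1}$. By Lemma 10, each such window is the last of its kind with conditional probability at least $1/64$. Hence $\mathbb Ee^{\gamma G_i}\le2$ for an absolute constant $\gamma>0$.

The weights $w_i=\theta^{-i}/64$, for $i\ge0$, sum to $1$. For some constant $C_3$,
$$\mathbf T\le C_3N\Big(1+\sum_{i\ge0}w_iG_i\Big).$$
By convexity,
$$\mathbb E\exp\Big(\gamma\sum_iw_iG_i\Big)\le\sum_iw_i\,\mathbb Ee^{\gamma G_i}\le2 .$$
So $\mathbb Ee^{\gamma\mathbf T/(C_3N)}\le2e^\gamma$. Jensen's inequality gives the theorem for sufficiently large $C$. ∎

## 7 Conclusions and Future Work

Rings of identical finite automata with fair coins can stabilize in linear time, the best possible order, without any assumption on their size. This holds both in Herman's synchronous model and under asynchronous interactions.

Our number of states is a large constant, which we have not tried to reduce. It would be interesting to know how few bits suffice for linear time. We have not treated schedulers that react to the coin tosses, or transitions that draw their randomness from the scheduler alone. A further question is whether constant memory also allows recovery from $k$ corrupted processors in time $O(k)$.

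## References

1. D. Angluin, J. Aspnes, M. J. Fischer, H. Jiang. Self-stabilizing population protocols. *ACM Trans. Auton. Adapt. Syst.* 3, 2008.
2. B. Awerbuch, R. Ostrovsky. Memory-efficient and self-stabilizing network RESET. *PODC*, 1994.
3. L. Blin, S. Gay, I. Ziccardi. Informative trains: a memory-efficient journey to a self-stabilizing leader election algorithm in anonymous graphs. arXiv:2602.17541.
4. V. Blondel, J. Cassaigne, C. Nichitiu. On the presence of periodic configurations in Turing machines and in counter machines. *Theor. Comput. Sci.* 289, 2002.
5. M. Bruna, R. Grigore, S. Kiefer, J. Ouaknine, J. Worrell. Proving the Herman-Protocol Conjecture. *ICALP*, 2016.
6. H.-P. Chen, H.-L. Chen. Self-stabilizing leader election. *PODC*, 2019.
7. E. Csóka, S. Mészáros, A. Pongrácz. Generalized solution for the Herman Protocol Conjecture. arXiv:1504.06963.
8. E. W. Dijkstra. Self-stabilizing systems in spite of distributed control. *Commun. ACM* 17, 1974.
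9. P. Duchon, N. Hanusse, S. Tixeuil. Optimal randomized self-stabilizing mutual exclusion on synchronous rings. *DISC*, 2004.
10. M. J. Fischer, H. Jiang. Self-stabilizing leader election in networks of finite-state anonymous agents. *OPODIS*, 2006.
11. P. Gács. Reliable computation with cellular automata. *J. Comput. Syst. Sci.* 32, 1986.
12. A. M. Hinz, S. Klavžar, U. Milutinović, C. Petr. *The Tower of Hanoi – Myths and Maths*. Birkhäuser, 2013.
13. T. Herman. Probabilistic self-stabilization. *Inf. Process. Lett.* 35, 1990.
14. G. Itkis, L. A. Levin. Fast and lean self-stabilizing asynchronous protocols. *FOCS*, 1994. See also: Flat holonomies on automata networks, arXiv:cs/0512077.
15. S. Kiefer, A. Murawski, J. Ouaknine, J. Worrell, L. Zhang. On stabilization in Herman's algorithm. *ICALP*, 2011.
16. A. Mayer, R. Ostrovsky, M. Yung. Self-stabilizing algorithms for synchronous unidirectional rings. *SODA*, 1996.
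17. R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. *Invent. Math.* 12, 1971.
18. D. Yokota, Y. Sudo, T. Masuzawa. Time-optimal self-stabilizing leader election on rings in population protocols. *IEICE Trans. Fundamentals*, 2021.
19. D. Yokota, Y. Sudo, F. Ooshita, T. Masuzawa. A nearly time-optimal population protocol for self-stabilizing leader election on rings with polylogarithmic states. arXiv:2305.08375. Preliminary version in *PODC*, 2023.

## A Proof of Proposition 4

Shift the indices so that $\rho_x=x\bmod6$. Then step $x$ leaves peg $x$ unused. By following the top state of a peg from one end of an arc to the other, we obtain:

> $(*)$ Suppose that all arcs nested in $(a,b)$ pass. Then the disk moved at $b$ starts in the state in which the disk moved at $a$ ended, except that its inbox is overwritten by each delivery that opens an arc directly inside $(a,b)$.

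Let $H_j$ be the following statement. There are sets $\mathbb Z=U_0\supset U_1=2\mathbb Z\supset\dots\supset U_{j+1}$, where $U_i$ is a residue class modulo $2^i$ that is invariant under adding $N$. Say that the steps in $U_i\setminus U_{i+1}$ have *level* $i$. Then:

- (i) for $i\le j$, a step $x$ of level $i$ moves from peg $x-2^i$ to peg $x+2^i$;
- (ii) for $i<j$, a step $y$ of level $i$ is a delivery if and only if $y-2^i$ has level $i+1$.

The local tests give $H_0$.

*Arcs under $H_j$.* We claim that $(x,x+2^{i+1})$ is an arc for every step $x$ of level $i\le j$, and we assign level $i$ to it. Use induction on $i$.

By (i), the two steps open and close a bracket on peg $x+2^i$. The only step of $U_i$ between them is the midpoint $x+2^i$, which does not use this peg. An arc of lower level that straddles a step of $U_i$ has that step as its midpoint, and so lies on the peg unused by that step. Thus no lower arc on our peg straddles either end, and the brackets in between are balanced. This proves the claim, and (N) follows.

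The same reasoning gives two more facts.

- Suppose that two steps of $U_{j+1}$ open and close a bracket on a peg, and no step of $U_{j+1}$ between them uses that peg. Then they form an arc, and all arcs nested in it have level at most $j$.
- A delivery $y$ of level $i<j$ opens an arc directly inside the arc of level $i+1$ that starts at $y-2^i$.

*Induction step.* Assume $H_j$, and assume that all arcs of level at most $j$ pass. We prove $H_{j+1}$. Put $h=2^{j+1}$.

Call $x\in U_{j+1}$ *regular* if it moves from peg $x-h$ to peg $x+h$. Otherwise it moves in the opposite direction, and we call it *reversed*. Call $x$ *served* if the level-$j$ step $x+h/2$ is a delivery. That step has target $x+h$. By $(*)$, the parity bit alternates along the steps of level $j$. So served and unserved steps alternate in $U_{j+1}$.

Two patterns are impossible.

1. *Both $x$ and $x+h$ are reversed.* Then $(x,x+h)$ is an arc on peg $x-h\equiv x+2h$. The only step of level $j$ in between has a different target.
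2. *Step $x$ is unserved, and both $x$ and $x+2h$ are regular.* Then $(x,x+2h)$ is an arc on peg $x+h$. Of the two steps of level $j$ in between, $x+h/2$ is not a delivery and $x+3h/2$ has a different target.

In either case no delivery opens an arc directly inside this arc. By $(*)$, the closing step finds the inbox $\bot$. That step is even, so it is illegal, contrary to the local test.

Now let $x$ be served. Then $x-h$ is unserved. Since the second pattern is impossible, one of $x-h$ and $x+h$ is reversed. Since the first is impossible, $x$ is regular. Taking $U_{j+2}$ to be the set of unserved steps gives $H_{j+1}$.

*The counter.* Let $J=\lfloor\log_BN\rfloor+1$. Suppose that the induction meets no failing arc of level less than $J$. Then $H_J$ holds, and $(*)$ applies to all arcs of level at most $J$.

Let $a_i$ be the sum of the inbox values consumed by the steps of level $i$ in one period. Then $a_0=N/2$. For $i<J$, the digit is handed unchanged from each step of level $i$ to the next, and it is periodic. So the values delivered at level $i$ in one period sum to $a_i/B$. Each arc of level $i+1$ receives exactly one delivery, which its closing step consumes. Hence $a_{i+1}=a_i/B$.

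It follows that $a_J=N/(2B^J)$ is an integer strictly between $0$ and $1$, a contradiction. ∎

## B Proof of Proposition 5

Consider an arc $(a,b)$ and the registers of its peg. Its *path* consists of the registers of the cells in $[a,b-1]$ that do not lie in $[a',b'-1]$ for any nested arc $(a',b')$. Consecutive registers of the path are joined by a *hop*. A hop is either a link whose step leaves the peg unused, or a directly nested arc $(a',b')$, which joins $a'-1$ to $b'$.

The sender at $a$ acts on the first register of the path, and the receiver at $b$ acts on the last. A register holding $\mathsf{Call}$ or $\mathsf{Wait}$ can be changed only by the hop on its right, or by the receiver if it is the last one.

A *transaction* of an arc lasts from the formation of a query to the writing of its answer. It is *faithful* if, during it, the receiver handles exactly the $2k$ calls issued by the sender, in order, and the sender obtains the replies to these calls. A faithful transaction reports an error if and only if the arc fails.

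*Simulation of hops.* Suppose that all current and future transactions of the arcs nested in $(a,b)$ are faithful. Such a transaction either leaves the path unchanged, or applies the hop rule with the update of the left register postponed to the end of the transaction. In the second case the left register holds the same $\mathsf{Call}$ or $\mathsf{Wait}$ throughout, and nothing else acts on it.

We may therefore regard both updates as simultaneous. The path then evolves by the hop rule and the actions of its sender and receiver. This has two consequences.

- A call issued by the sender travels unchanged to the receiver, leaving $\mathsf{Wait}$ behind. Its reply travels back unchanged, and when it arrives all registers of the path hold $\mathsf{Ret}$.
- Once all registers hold $\mathsf{Ret}$, only one call is under way at a time. Every transaction of $(a,b)$ that begins afterwards is faithful.

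*Part (a).* Initially all registers hold $\mathsf{Ret}$, and the first action of a sender writes no answer. By induction on the level, all transactions are faithful. Since all local tests hold and all arcs pass, none of them reports an error.

The first move of each disk is a closing bracket without a partner. Its receiver reads a register that lies on no path. Such registers are joined only to each other by hops, and no sender issues calls into them. So they hold $\mathsf{Ret}$ forever, and this receiver never acts.

*Part (b).* A violated local test is reported within a round. Otherwise lift the execution to $\mathbb Z$ and use the levels of Proposition 4. We show by induction that, after $s_j$ rounds, all current and future transactions of arcs of level at most $j$ are faithful, and those of level $j$ take at most $\tau_j$ rounds. Here
$$\tau_j=c^{j+1},\qquad s_j=O\big((4c)^{j+1}\big),\qquad c=O(k).$$

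Consider an arc of level $j$ after $s_{j-1}$ rounds, where $s_{-1}=0$. Its path has $m\le2^{j+1}$ registers. Give a hop the cost $\tau_i$ if it is an arc of level $i$, and the cost $\tau_{-1}=1$ if it is a link.

A hop to which the hop rule applies stays applicable until it is executed. It may have to wait for a postponed update by the next hop, for the end of its own current transaction, and for one more transaction. Its delay is thus at most a constant times the sum of its own cost and the cost of the next hop. The delay of the sender is bounded similarly by the cost of the first hop, and that of the receiver is constant.

Give weight $2(m-i)+1$ to a $\mathsf{Call}$ in the $i$-th register, weight $1$ to a $\mathsf{Wait}$, and weight $0$ to a $\mathsf{Ret}$. The total weight is at most $m^2$. Each application of the hop rule and each action of the receiver decreases it by $1$. While it is positive, such a move applies at the rightmost register that does not hold $\mathsf{Ret}$.

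So the sender issues a call within $O(m^2c^j)$ rounds, and obtains the reply within another $O(m^2c^j)$ rounds. From then on only one call is under way at a time, and the call and its reply together cross each hop twice. By (N), a transaction now takes at most
$$C_4k\sum_{i=-1}^{j-1}2^{j-i}c^{i+1}\le4C_4k\,c^j$$
rounds, where $C_4\ge1$ is an absolute constant and $c\ge4$. Take $c=4C_4k$. This gives $\tau_j=c^{j+1}$ and $s_j\le s_{j-1}+O(4^jc^{j+1})$, completing the induction.

Some arc of level $j\le\log_BN$ fails, so an error is reported within $s_j+2\tau_j=O((4c)^{j+1})$ rounds. Since $c=O(\log B)$, we can fix $B$ with $B\ge(4c)^2$. Then $(4c)^j\le\sqrt N$. ∎

## C Proofs of Lemmas 6, 7 and 8

*Proof of Lemma 6.* During a period without leaders, only rules 5–7 are applied, and they turn no unbroken link into a broken one. A broken link creates a leader when it fires. So after one full round no link is broken.

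Every busy cell then has a busy left neighbor that is not a front. Hence either all cells are idle or all links are tight. In both cases there are no fronts, the labels stay fixed, and every firing performs a verifier step. By Proposition 5(b), an alarm occurs within $O(\sqrt N)$ rounds. ∎

*Proof of Lemma 7.* We argue by induction over the firings, assuming that no clean cell has raised an alarm so far. If $R$ is a clean non-leader with left neighbor $L$, then one of the following holds.

- (i) $L$ is a front and $R$ is idle.
- (ii) $L$ is not a front and immediately precedes $R$ in the same generation. Moreover, $R$ is idle or $L.p=R.p$.

Indeed, a resignation establishes (i), and a capture establishes (ii). In case (i), $L$ remains a front until it captures $R$. In case (ii), $L$ can become idle only when $R$ is idle. Being clean, $L$ is renewed only when it is idle, and its renewal leads to case (i). So rule 4 never applies to $R$.

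Conversely, suppose that $L$ is clean and not a front. Its flag was cleared either by capturing $R$ or by rule 3. Since then $R$ can neither have been captured nor have resigned. So $R$ is clean or a leader.

It follows that a verifier step or a transfer of a form that involves a clean cell takes place between consecutive members of one generation. Within a generation, forms are issued in order and never overtake, and each cell takes the first form that reaches it as its label. So the members carry the true labels of their coordinates.

They also join with initial verifier states. Their verifier steps therefore form a sequence as in Proposition 5(a), in which cells that have not yet joined the generation, or have left it, are simply not scheduled. No error is reported, which completes the induction.

Finally, by (ii), tight links lead back from a clean front through its generation to a leader. ∎

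*Proof of Lemma 8.* A cell acquires a positive strength only by becoming a front, and its flag is cleared only when its right link fires. Hence a broken link cannot become tight before it fires. Also, only the last cell of a wave can become idle.

(a) Put the root at $0$, and suppose that neither of the first two events occurs. Then the front captures a cell whenever it has a form and its right link fires.

Number the forms $m=1,2,\dots$ in the order in which they will reach the front. We claim that, if form $m$ has to leave cell $i$, it has done so after $i+2m$ full rounds. By induction on $i+2m$, one round earlier it has reached cell $i$, and form $m-1$ has either left cell $i+1$ or become its label. So the next firing of $(i,i+1)$ moves it. At most $d$ forms are needed, and so $3d$ full rounds suffice.

(b) Such a wave never grows or acquires a front, and alarms only shorten it. When the right link of its last cell fires, that cell becomes idle by rule 3 or 7, or rule 4 makes its neighbor a leader. In the latter case it becomes idle at the next firing. So the wave loses a cell every $O(1)$ rounds.

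(c) Consider first a front whose wave is not rooted. The link entering the wave is broken. When it fires, the first cell launches and the next link becomes broken. The wave receives no forms, and each capture uses one up. So its length plus its number of forms, which is at most $2N$, decreases in every round. The front disappears within $O(N)$ rounds.

Consider next an unarmed front in a rooted wave. It cannot pass its own root, which is busy. By (a), within $O(N)$ rounds either an alarm occurs in the wave or the front stands next to a leader. An alarm removes the front or leaves it in an unrooted wave. Next to a leader, the front is removed by rule 3.

Together with (b), this shows that a leader of strength $1$ becomes idle within $O(N)$ rounds. An armed front behaves like an unarmed one until it meets a leader. There it is removed, or it is disarmed after waiting $O(N)$ rounds. So every front disappears within $O(N)$ rounds, and by (b) every leader becomes idle within $O(N)$ rounds.

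An idle leader launches or resigns when its left link next fires. If it resigns, its left neighbor is a front. Within $O(N)$ rounds this front captures it or is replaced by a launch. In the latter case the neighbor has a form, and the capture occurs at the next firing. ∎

## D Proof of Theorem 3

Rescale time so that $\lambda=1$, and attach the coins to the firings. Firings of disjoint links commute. We reorder the firings so that rounds are completed at a constant rate.

We define a horizon $H_\ell(e)$ for each link $e$, starting from $H_0=0$. Given $H_\ell$, let $s_e$ be the first firing time of $e$ after $H_\ell(e)$. Let $H_{\ell+1}$ be the least function $H$ with $H(e)\ge s_e$ for all $e$ that has the following property:

> If $e$ fires at a time $t\le H(e)$, then $H(e')\ge t$ for both links $e'$ adjacent to $e$.

Let $D_\ell$ be the set of firings $(e,t)$ with $t\le H_\ell(e)$. List $D_1,\ D_2\setminus D_1,\dots$, each in chronological order. This preserves the order of any two firings that share a cell. Every block contains every link, so $D_\ell$ contains at least $\ell$ rounds of the new schedule.

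The new schedule is independent of the coins, so Theorem 1 applies to it. The actual configuration at any time $t\ge\max_eH_\ell(e)$ arises from the configuration after $D_\ell$ by further firings. Therefore
$$\mathcal P(\mathbf T>t)\le2e^{-\ell/(CN)}+\mathcal P\big(\max_eH_\ell(e)>t\big).\tag{1}$$

Put $\Phi_\ell=\sum_e\exp(H_\ell(e)/2)$. The horizons can be found by raising them successively, inspecting each link only up to its final horizon. So the firings beyond $H_\ell$ form fresh Poisson processes. In particular, conditionally on the firings up to $H_\ell$,
$$\mathbb E\exp(s_e/2)=2\exp(H_\ell(e)/2).$$

If $H_{\ell+1}(e)>s_e$, then $H_{\ell+1}(e)$ is the final time in a chain of firings with decreasing times on successively adjacent links. The chain starts at some $s_{e'}$ and ends on a link adjacent to $e$. A shortest such chain visits distinct links, so it runs in one direction around the ring. Each of its firings after the first is later than the $s$-value of its own link, since otherwise the chain could start on that link.

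Condition also on all the $s_e$. The firings after these times are independent Poisson processes. Extend each of them backward to the whole real line with independent fictitious points. Among the chains with $d$ links that start at $s_{e'}$ and run in a given direction, the one ending latest always takes the latest available point. It ends at $s_{e'}$ minus a sum of $d-1$ independent exponential variables of mean $1$.

Such a variable $X$ has $\mathbb Ee^{-X/2}=2/3$. Summing over starting links, directions and lengths, we get
$$\mathbb E\Phi_{\ell+1}\le2\Big(1+2\sum_{d\ge1}(2/3)^{d-1}\Big)\mathbb E\Phi_\ell=14\,\mathbb E\Phi_\ell .$$
Thus $\mathbb E\Phi_\ell\le N\cdot14^\ell$. With $\ell=\lfloor t/12\rfloor$, Markov's inequality and (1) give
$$\mathcal P(\mathbf T>t)\le2e^{-\lfloor t/12\rfloor/(CN)}+Ne^{-t/4}.$$
Integrating over $t$ yields $\mathbb E\mathbf T=O(N)$. Firings occur at total rate $N$, so by optional stopping their expected number up to time $\mathbf T$ is $N\,\mathbb E\mathbf T=O(N^2)$. ∎
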